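\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}{Definition}[section]
\newcommand{\p}{\partial}
\newcommand{\tp}{\bar\partial}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathrm{D}_*}
\newcommand{\dt}{\mathrm{d}_t}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bA}{\bm{A}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\jc}{\bm{j}_{\rm c}}

\begin{document}
\title{\bf Sharp Existence Time without Loss of Derivatives for Plasma--Vacuum Interfaces in Ideal Compressible MHD}
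\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
\noindent{\bf Abstract}:\quad
We consider the free interface between a three-dimensional ideal compressible plasma and a vacuum that carries a magnetic field. Let $\s\ge0$ be the coefficient of surface tension, and let $\delta\ge 0$ be the minimum over the initial interface of the length of the cross product of the two magnetic fields. If $\s+\delta>0$, we show that compatible $H^m$ data with $m\ge5$ generate a unique solution whose anisotropic Sobolev norm of the same order $m$ is bounded, uniformly in $\s$ and $\delta$, for a time proportional to $\s^{1/4}+\delta$. This time scale is optimal, even among data that satisfy the Taylor sign condition. For $m\ge6$ the norm of order five stays bounded for a time proportional to $\s^{1/4}\log(1/\s)$, which is also optimal as a function of $\s$. For $\delta>0$ we obtain the zero surface tension limit with rate $O(\s)$. These results improve the theorem of Trakhinin and Wang [\textit{SIAM J. Math. Anal.} 54, 2022], which requires $m\ge20$, loses derivatives, and does not quantify the existence time.

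\vspace{2mm}
\noindent{\bf Keywords}:\quad Ideal compressible MHD, plasma--vacuum interface, surface tension, non-collinearity, existence time

\vspace{2mm}
\noindent{\bf Mathematics Subject Classification (2020)}:\quad 76W05, 35L65, 35R35

\tableofcontents
}

\section{Introduction}

We are concerned with an inviscid, perfectly conducting fluid that is separated from a vacuum by a moving surface $\Sigma(t)=\{x_1=\varphi(t,x')\}$ in the slab $(-1,1)\times\T^2$, where $x'=(x_2,x_3)$ and $\T=\mathbb R/\mathbb Z$. The fluid fills $\Omega^+(t)=\{\varphi<x_1<1\}$ and obeys the equations of ideal compressible magnetohydrodynamics (MHD),
\begin{equation}\label{MHD}
\left\{\begin{aligned}
&\dt\rho+\rho\nabla\cdot v=0, &&\rho\,\dt v-H\cdot\nabla H+\nabla q=0,\\
&\dt H-H\cdot\nabla v+H\,\nabla\cdot v=0,\qquad &&\dt S=0,\qquad \nabla\cdot H=0.
\end{aligned}\right.
\end{equation}
Here $\dt=\p_t+v\cdot\nabla$, and $v$, $H$, $S$, $q=p+\frac12|H|^2$ are the velocity, magnetic field, entropy, and total pressure. The density $\rho(p,S)$ is a given smooth function. In $\Omega^-(t)=\{-1<x_1<\varphi\}$ the vacuum magnetic field satisfies
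\begin{equation}\label{vac}
\nabla\times h=0,\qquad \nabla\cdot h=0 .
\end{equation}
With $\nabla'=(\p_2,\p_3)$, $N=(1,-\nabla'\varphi)$, and $\Sigma^\pm=\{\pm1\}\times\T^2$, the boundary conditions are
\begin{equation}\label{BC}
\begin{gathered}
\p_t\varphi=v\cdot N,\qquad H\cdot N=h\cdot N=0,\qquad q=\tfrac12|h|^2+\s\cH(\varphi)\qquad\text{on }\Sigma(t),\\
v_1=H_1=0\quad\text{on }\Sigma^+,\qquad h\times e_1=\jc\quad\text{on }\Sigma^- .
\end{gathered}
\end{equation}
The constant $\s\ge0$ is the coefficient of surface tension, and $\cH(\varphi)=\nabla'\cdot\mathfrak f(\nabla'\varphi)$ with $\mathfrak f(\zeta)=\zeta/\sqrt{1+|\zeta|^2}$. The given current $\jc$ is always assumed to be tangent to $\Sigma^-$ and divergence free, as \eqref{vac}--\eqref{BC} require.

Two existence theorems for this problem are our starting point. {\sc Secchi--Trakhinin} \cite{ST} treated $\s=0$ under the non-collinearity condition
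\[
\delta:=\min_{\Sigma(0)}|H\times h|>0 .
\]
{\sc Trakhinin--Wang} \cite{TW} removed this condition for $\s>0$. From data in $H^{m+3/2}\times H^{m+2}$ with $m\ge20$, they obtain fluid variables in the anisotropic space $H^{m-9}_*$ of {\sc Chen} \cite{Chen} on some short time interval. Both proofs use the Nash--Moser method, as do the results \cite{TW1,TW2} for $h\equiv0$. The linearized problem with collinear fields was studied in \cite{T16} under the Taylor sign condition
\begin{equation}\label{Taylor}
b:=\p_1q-h\cdot\p_1h>0\qquad\text{on }\Sigma(t).
\end{equation}

Estimates without loss are known for neighbouring problems. {\sc Lindblad--Zhang} \cite{LZ} proved them in $H^m_*$, $m\ge8$, for $h\equiv0$ and $\s=0$ under \eqref{Taylor}. {\sc Zhang} \cite{Z1,Z2} constructed compressible current-vortex sheets with surface tension in anisotropic spaces of order eight, and justified the zero surface tension limit under a stability condition. For the incompressible plasma--vacuum problem we refer to {\sc Sun--Wang--Zhang} \cite{SWZ} and {\sc Liu--Xin} \cite{LX}.

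In this paper we solve \eqref{MHD}--\eqref{BC} in $H^m_*$ without loss for every $m\ge5$. This is the whole range of integers for which $H^m_*$ consists of Lipschitz functions. We also determine how long the estimate holds: the time is of order $\s^{1/4}+\delta$, and \eqref{Taylor} does not lengthen it. The scale is suggested by the classical Rayleigh--Taylor growth rate \cite{Chandra}, which has the form $(k-\delta^2k^2-\s k^3)^{1/2}$ at wave number $k$.

The proof rests on one energy inequality. It is uniform in $\s$ and $\delta$, and it contains a single quantity outside the energy, namely half a derivative more of the interface. That quantity enters linearly, and it is bounded by the energy divided by $\s^{1/4}+\delta$. To isolate it we correct the good unknowns of {\sc Alinhac} \cite{Al} in the normal velocity, the total pressure, the vacuum potential, and the vacuum flux. Modified good unknowns were used, in Lagrangian coordinates, in \cite{LZ}. The use of a potential and the passage to volume integrals in the vacuum follow \cite{T16,TW}, and the gain of half a derivative from non-collinearity is as in \cite{ST,Z2}. Solutions are constructed through the boundary regularization of \cite{Z1}, and the data are approximated by correcting normal derivatives in the manner of {\sc Rauch--Massey} \cite{RM}.

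For optimality we derive from the nonlinear equations an approximate ordinary differential equation for a harmonic moment of the density. When the vacuum field turns in time, this equation describes an oscillator with increasing frequency, whose energy grows although \eqref{Taylor} holds.

Section \ref{sec:main} states the results. Section \ref{sec:lin} contains the linear estimates. Existence, uniqueness, and stability are proved in Section \ref{sec:non}, and optimality in Section \ref{sec:opt}.

\section{Main Results}\label{sec:main}

\subsection{Nonlinear problems}
Let $\mathcal O\subset\mathbb R^8$ be the open set of states $U=(q,v,H,S)$ with $\rho>0$ and $\rho_p>0$. The evolution equations in \eqref{MHD} are equivalent to the symmetric system $A_0\p_tU+\sum_iA_i\p_iU=0$, where, for $V=(\dot q,\dot v,\dot H,\dot S)$,
\begin{gather*}
A_0V\cdot V=\frac{\rho_p}{\rho}(\dot q-H\cdot\dot H)^2+\rho|\dot v|^2+|\dot H|^2+\dot S^2,\qquad A_i=v_iA_0-H_i\mathsf B+\sE_{e_i},\\
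\mathsf BV=(0,\dot H,\dot v,0),\qquad \sE_NV=(N\cdot\dot v,\dot qN,0,0).
\end{gather*}
Fix $\s_0,T_0>0$, $d\in(0,1)$, and a compact set $\mathcal O_0\subset\mathcal O$. All constants may depend on these, on $m$, and on the function $\rho$. Take $\chi\in C_0^\infty(-1,1)$ with $\chi=1$ near $0$ and $\|\chi'\|_{L^\infty}<1/d$. As in \cite{TW}, we flatten the interface by $x\mapsto(\Phi,x')$, where $\Phi=x_1+\chi(x_1)\varphi$. The new domains are $\Omega^\pm=\{0<\pm x_1<1\}$, with common boundary $\Sigma=\{x_1=0\}$. Put $N=(1,-\nabla'\Phi)$, write $z'=(z_2,z_3)$ for $z\in\mathbb R^3$, and define
\begin{gather}
\cL=\sE_N\p_1+\mathcal T,\qquad \mathcal T=\sum_{\mu=0}^3\bA_\mu\p_\mu,\qquad \p_0=\p_t,\label{L}\\
\bA_\mu=\p_1\Phi\,A_\mu(U)\quad(\mu\ne1),\qquad \bA_1=(v\cdot N-\p_t\Phi)A_0(U)-(H\cdot N)\mathsf B,\label{coef}\\
Ph=h_1\nabla\Phi+(0,h'),\qquad Qh=(h\cdot N,\p_1\Phi\,h').\nonumber
\end{gather}
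Note that $\sE_N+\bA_1=A_1-\sum_{\mu\neq1}\p_\mu\Phi\,A_\mu$. The problem becomes
\begin{subequations}\label{NP}
\begin{alignat}{2}
&\cL U=0,\qquad\nabla\cdot(QH)=0&&\text{in }\Omega^+,\label{NPa}\\
&\nabla\times(Ph)=0,\qquad\nabla\cdot(Qh)=0&&\text{in }\Omega^-,\label{NPb}\\
&\p_t\varphi=v\cdot N,\qquad H\cdot N=h\cdot N=0&&\text{on }\Sigma,\label{NPc}\\
&q=\tfrac12|h|^2+\s\cH(\varphi)&&\text{on }\Sigma,\label{NPd}\\
&v_1=H_1=0\quad\text{on }\Sigma^+,\qquad h\times e_1=\jc\qquad&&\text{on }\Sigma^-,\label{NPe}
\end{alignat}
\end{subequations}
with $(U,\varphi)|_{t=0}=(U_0,\varphi_0)$. Solutions are understood to satisfy $U\in\mathcal O$ and $\p_1\Phi>0$ up to the boundary.

\subsection{Main results}
The following norms are taken at a fixed time and include time derivatives. We write $\|\cdot\|$ for the norm of $L^2(\Omega^\pm)$, $|\cdot|_s$ for that of $H^s(\T^2)$, $\tp=(\p_t,\p_2,\p_3)$, and $\mathrm D=(\tp,\p_1)$. With $\sigma=x_1(1-x_1)$, let
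\[
\D^\alpha=\sigma^{\alpha_1}\p_t^{\alpha_0}\p_2^{\alpha_2}\p_3^{\alpha_3}\p_1^{\alpha_1+\alpha_4},\qquad\langle\alpha\rangle=\alpha_0+\alpha_1+\alpha_2+\alpha_3+2\alpha_4,
\]
\[
\|u\|_{m,*}^2=\sum_{\langle\alpha\rangle\le m}\|\D^\alpha u\|^2,\qquad\|h\|_m^2=\sum_{|\alpha|\le m}\|\mathrm D^\alpha h\|^2,\qquad|\psi|_{m,s}^2=\sum_{|\alpha|\le m}|\tp^\alpha\psi|_s^2 .
\]
After integration in time, the first is equivalent to the $H_*^m$ norm of \cite{TW}. The energy and the size of the data are
\[
E_m(t)=\|U\|_{m,*}+\|h\|_m+|\varphi|_{m,0}+\sqrt\s\,|\varphi|_{m,1},\qquad M_m=E_m(0)+\|\jc\|_{H^{m+1}((0,T_0)\times\T^2)} .
\]
In $E_m(0)$ we use the formal time derivatives $U_{(j)}$, $\varphi_{(j)}$, $h_{(j)}$ at $t=0$. They are computed recursively from $\cL U=0$, from $\p_t\varphi=v\cdot N$, and from the elliptic problem for $h$.

\begin{definition}\label{def}
Data $U_0\in H^m(\Omega^+)$, $\varphi_0\in H^{m+1}(\T^2)$, $\jc\in H^{m+1}((0,T_0)\times\T^2)$ are \emph{admissible of order $m$} if
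\begin{itemize}
\item[\rm(a)] $U_0$ takes values in $\mathcal O_0$, $|\varphi_0|\le d$, and $H_0$ satisfies the constraints on $H$ in \eqref{NP};
\item[\rm(b)] $\varphi_{(j)}\in H^{m+1-j}(\T^2)$ for $j\le m$;
\item[\rm(c)] the time derivatives of order at most $m-1$ of \eqref{NPd} and of $v_1|_{\Sigma^+}=0$ hold at $t=0$.
\end{itemize}
\end{definition}

For such data $U_{(j)}$ and $h_{(j)}$ belong to $H^{m-j}$, so $M_m<\infty$. When $\s>0$, condition (b) is necessary for $E_m(0)$ to be finite. It holds automatically if $U_0\in H^{m+1/2}$. In particular, the data of \cite[Theorem 2.1]{TW} are admissible.

\begin{theorem}\label{thm1}
Let $m\ge5$ be an integer, let $0\le\s\le\s_0$, and let the data be admissible of order $m$ with
\[
\varepsilon:=\s^{1/4}+\delta>0 .
\]
\begin{itemize}
\item[\rm(i)] There is $c=c(M_5)>0$ such that problem \eqref{NP} has a solution on $[0,c\varepsilon]$ with $E_m(t)\le C(M_m)$.
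\item[\rm(ii)] If $m\ge6$ and $\s>0$, there is $c'=c'(M_6)>0$ such that the solution exists on $[0,c'\s^{1/4}\log(2+1/\s)]$, with $E_m$ bounded and $E_5(t)\le C(M_5)$.
\end{itemize}
The constants $c$, $c'$, $C$ do not depend on $\s$ or $\delta$. The solution is unique among those with bounded $E_5$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $(U,h,\varphi)$ and $(\tilde U,\tilde h,\tilde\varphi)$ solve \eqref{NP} on $[0,T]\subset[0,T_0]$, with the same $\jc$ and with coefficients $\s,\tilde\s\in[0,\s_0]$. Suppose that both satisfy $E_5\le K$ and $\p_1\Phi\ge1/K$, that $U,\tilde U$ take values in a compact set $\mathcal O_1\subset\mathcal O$, and that $\s^{1/4}+|\tilde H\times\tilde h|\ge1/K$ on $[0,T]\times\Sigma$. Then
\[
X(t):=\|U-\tilde U\|+\|h-\tilde h\|+|\varphi-\tilde\varphi|_0+\sqrt\s\,|\varphi-\tilde\varphi|_1+|\s-\tilde\s|\le C(K,\mathcal O_1)X(0).
\]
\end{theorem}

Suppose that $M_5$ stays bounded and $\delta$ stays away from zero as $\s\to0$. By these two theorems the solutions exist on a common interval, and they converge to the solution with $\tilde\s=0$ at the rate $O(\s)$ whenever the data do.

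The last theorem shows that neither time scale in Theorem \ref{thm1} can be enlarged.

\begin{theorem}\label{thm3}
Let $m\ge5$, and let the interior of $\mathcal O_0$ contain a state $(q_*,0,0,S_*)$ with $q_*>0$. Denote its density by $\rho_*$.
\begin{itemize}
\item[\rm(i)] Let $\s_i,\delta_i\ge0$ and $T_i\in(0,T_0]$ satisfy $0<(\s_i^{1/4}+\delta_i)/T_i\to0$. For large $i$ there are smooth data, compatible to all orders, with parameters $\s_i,\delta_i$, with $M_m$ bounded, and with $b\ge\rho_*/2$ at $t=0$, such that no subsequence has solutions on $[0,T_i]$ with $E_m$ bounded uniformly in $i$.
\item[\rm(ii)] There is $L=L(m,\rho_*)$ with the following property. If $0<\s_i\to0$, then for large $i$ there are smooth data, compatible to all orders and with $M_m$ bounded, such that no subsequence has solutions on $[0,L\s_i^{1/4}\log(1/\s_i)]$ with $E_5$ bounded uniformly in $i$.
\end{itemize}
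\end{theorem}

Optimality thus means that uniform bounds fail; we do not assert that a singularity forms. We also do not address strong continuity in the top norm, either in time or with respect to the data.

\subsection{Notation}
\begin{itemize}
\item[(a)] The standard bases of $\mathbb R^3$ and $\mathbb R^8$ are $e_i$ and $\se_i$, and $\epsilon_0,\dots,\epsilon_4$ are the unit multi-indices. We put $\Lambda=(1-\p_2^2-\p_3^2)^{1/2}$ and $u^\sharp(x)=u(-x_1,x')$. We fix $\vartheta\in C_0^\infty(-1,1)$ with $0\le\vartheta\le1$ and $\vartheta=1$ near $0$.
\item[(b)] The derivative in the original variable $x_1$ is $\p_1^\Phi=(\p_1\Phi)^{-1}\p_1$. Differentiating the equations in that variable shows that solutions satisfy
\begin{equation}\label{Ld1}
|\cL\p_1^\Phi U|\lesssim|\mathrm DU|^2 .
\end{equation}
\item[(c)] The matrix $\cA=QP^{-1}=\p_1\Phi\,(PP^{\mathsf T})^{-1}$ is symmetric and positive definite. For $z$ with values in $\mathbb R^2$ we set $\cR z=(-\nabla'\cdot z,\p_1z)$, which is divergence free. The vacuum equations give
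\begin{equation}\label{pot}
Ph=\nabla\phi+e_1\times\jc,\quad\phi|_{\Sigma^-}=0,\qquad\nabla h_1=P\p_1^\Phi h,\qquad\cR h'=Q\p_1^\Phi h=\cA\nabla h_1 .
\end{equation}
In particular $b=\p_1q-h'\cdot\nabla'h_1$ on $\Sigma$. Functions on $\T^2$ are extended as constants in $x_1$.
\item[(d)] For $m\ge5$ we put $n=\max\{m-1,5\}$.
\end{itemize}

\section{Linear Estimates}\label{sec:lin}

\subsection{Products}
The inequality $\sup_{x_1}|u|_s^2\lesssim\|u\|_{L^2H^{s+1}}\|(u,\p_1u)\|_{L^2H^{s-1}}$ and the Sobolev embeddings on $\T^2$ give
\begin{equation}\label{emb}
H^1_*\subset L^2L^4,\qquad H^2_*\subset L^\infty L^4\cap L^2L^\infty,\qquad H^3_*\subset L^\infty ,
\end{equation}
where the first exponent refers to $x_1$.

A \emph{factor of order $j$} is a function $\D^\alpha u$ with $\langle\alpha\rangle=j\le m$, or $(\mathrm D^\alpha h)^\sharp$ with $|\alpha|=j\le m$, or $\tp^\alpha\varphi$ with $|\alpha|=j+1\le m$. The last kind is called an \emph{interface factor}. In this section $\cN_m$ is the sum of the norms $\|u\|_{m,*}$, $\|h\|_m$, $|\varphi|_{m,0}$ of the functions involved.

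\begin{lemma}\label{prod}
Let $m\ge5$. Suppose that the orders in a product of factors add up to at most $m+2$, and that those of the interface factors add up to at most $m+1$. Then the $L^2$ norm of the product is at most $C(\cN_n)\cN_m$.
\end{lemma}

\begin{proof}
Estimate one factor of highest order with $\cN_m$ and the others with $\cN_n$. Accordingly, call $m-j$ or $n-j$ the reserve of a factor of order $j$. An interface factor with reserve $r$ lies in $L^\infty H^{r-1}$, and any other factor with reserve $r$ lies in $H^r_*$. Hence factors with reserve at least $3$ are bounded. This covers all factors except the two highest, because their orders are at most $\lfloor(m+2)/3\rfloor\le n-3$.

The reserves of the two highest factors add up to at least $n-2\ge3$, and the second has reserve at least $1$. If neither reserve reaches $3$, they are $2,2$ or $1,2$. In the first case both factors lie in $L^\infty L^4$. In the second case the total order is $m+2$, so at most one of them is an interface factor. We then use \eqref{emb} in the form $L^2L^4\cdot L^\infty L^4\subset L^2$ or $L^\infty L^2\cdot L^2L^\infty\subset L^2$.
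\end{proof}

\subsection{Interior estimates}
Let $\cL$ be any operator of the form \eqref{L} with the following properties. The matrices $\bA_\mu$ are symmetric smooth functions of $(x_1,\mathring U,\mathring\varphi,\tp\mathring\varphi)$ for a basic state $(\mathring U,\mathring\varphi)$, and $\bA_0$ is uniformly positive. The vector $N$ is $e_1$ or $(1,-\chi\nabla'\mathring\varphi)$. Finally, with $\cN_m=\|(U,\mathring U)\|_{m,*}+|\mathring\varphi|_{m,0}$, where $U$ is the unknown,
\begin{equation}\label{A1}
|\bA_1|+|\tp\bA_1|\le C(\cN_n)\,\sigma .
\end{equation}
We denote by $\tp^\alpha\cL$ the operator with differentiated coefficients.

\begin{lemma}\label{int}
Let $m\ge5$, let $U=(q,v,H,S)$ be smooth with $\cL U=f$, and put $\cM=C(\sup_t\cN_n)(\cN_m+\|f\|_{m,*})$ with a sufficiently large constant.
\begin{itemize}
\item[\rm(a)] If $\langle\gamma\rangle\le m-1$, then $\|\D^\gamma\p_1q\|+\|N\cdot\D^\gamma\p_1v\|\le\cM$.
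\item[\rm(b)] If $\langle\alpha\rangle=m$ and $\alpha_1+\alpha_4>0$, then
\[
\|\D^\alpha U(t)\|^2\le C_0\|U(0)\|_{m,*}^2+\int_0^t\|U\|_{m,*}\cM ,
\]
where $C_0$ depends only on bounds for $\bA_0^{\pm1}$, $N$, and $\tp N$.
\item[\rm(c)] If $|\alpha|=m$ and $r=\sum_{2\le|\beta|\le m-1}\binom\alpha\beta\tp^\beta v\cdot\tp^{\alpha-\beta}N$, then
\[
\|r\|_{1,*}+\|\cL(\tp^\alpha U+r\se_2)+(\tp^\alpha\cL)U\|\le\cM .
\]
\end{itemize}
For a fixed smooth basic state one can take $\cM=C\|(U,f)\|_{m,*}$.
\end{lemma}

\begin{proof}
We write $O(\cM)$ for a function whose $L^2$ norm is at most $\cM$. The operators $\D^\alpha$ obey the Leibniz rule, and $\sigma\D^\gamma\p_1=\D^{\gamma+\epsilon_1}$. For (a), apply $\D^\gamma$ to $\sE_N\p_1U=f-\mathcal TU$. The term $\bA_1\D^\gamma\p_1U$ is $O(\cM)$ by \eqref{A1}, and the remaining products are covered by Lemma \ref{prod}.

For $\langle\alpha\rangle=m$ we have
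\begin{align*}
\cL\D^\alpha U={}&\D^\alpha f+\alpha_1\sigma'(\sE_N+\bA_1)\D^{\alpha-\epsilon_1}\p_1U\\
&-\sum_{0<\gamma\le\alpha}\binom\alpha\gamma\Big(\D^\gamma\sE_N\,\D^{\alpha-\gamma}\p_1U+\sum_\mu\D^\gamma\bA_\mu\,\D^{\alpha-\gamma}\p_\mu U\Big).
\end{align*}
The second term is $O(\cM)$ by (a) and \eqref{A1}. Lemma \ref{prod} applies to the terms with $\langle\gamma\rangle\ge2$, except when $\gamma=\alpha$ and $\alpha_1=\alpha_4=0$. That term is $(\tp^\alpha\cL)U$.

If $\langle\gamma\rangle=1$, then $|\D^\gamma\bA_1|\lesssim\sigma$. Moreover $|\D^{\epsilon_1}\sE_N|\lesssim\sigma$, and $\D^{\alpha-\gamma}\p_1q$ is estimated by (a). So the only other term that is not $O(\cM)$ is
\begin{equation}\label{bad}
-\se_1\sum_{\mu=0,2,3}\alpha_\mu\,\p_\mu N\cdot\D^{\alpha-\epsilon_\mu}\p_1v .
\end{equation}

\emph{Case $\alpha_1=\alpha_4=0$.} Lemma \ref{prod} gives $\|r\|_{1,*}\le\cM$, and hence $\cL(r\se_2)=\p_1r\,\se_1+O(\cM)$. In $\p_1r$, the terms containing $\tp^\beta\p_1v$ with $|\beta|=m-1$ cancel \eqref{bad}, and the others are $O(\cM)$. This proves (c).

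\emph{Case $\alpha_1>0$, $\alpha_4=0$.} Let $\hat r=\sum_{\mu=0,2,3}\alpha_\mu\p_\mu N\cdot\D^{\alpha-\epsilon_\mu}v$ and $V=\D^\alpha U+\hat r\se_2$. The same cancellation gives $\cL V=O(\cM)$. Since $V$ vanishes on $\Sigma\cup\Sigma^+$ and $\p_t\hat r=O(\cM)$, the $L^2$ energy identity gives (b).

\emph{Case $\alpha_4>0$.} Split $\D^\alpha U=V+V^\perp$ with $V^\perp=\D^\alpha q\,\se_1+(N\cdot\D^\alpha v)\se_2$. Then $\|V^\perp\|_{1,*}\le\cM$ by (a), while $\sE_NV=0$ and $V\cdot\se_1=0$. Therefore \eqref{bad} drops out of $V\cdot\cL\D^\alpha U=V\cdot\mathcal TV+V\cdot\mathcal TV^\perp$, and $V\cdot\mathcal TV=V\cdot O(\cM)$. Integration produces no boundary term, because $\bA_1$ vanishes on the boundary. Together with $\p_tV^\perp=O(\cM)$, this proves (b).

For fixed smooth coefficients all the products are estimated directly, which gives the last assertion.
\end{proof}

\subsection{$L^2$ estimate for the coupled problem}
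Let $\cL$ be given by \eqref{L}--\eqref{coef}, with $\bA_1=0$ on $\Sigma\cup\Sigma^+$. Let vectors $u,w\in\mathbb R^2$, a scalar $b$, and a symmetric $2\times2$ matrix $B$ be given functions of $(t,x')$, and put $\mathscr D=\p_t+u\cdot\nabla'$. For $V=(\dot q,\dot v,\dot H,\dot S)$, $\xi$, and $\psi$, consider
\begin{subequations}\label{LP}
\begin{alignat}{2}
&\cL V=f\quad\text{in }\Omega^+,\qquad\dot v_1=0&&\text{on }\Sigma^+,\\
&\nabla\cdot G=0,\quad G=\cA\nabla\xi+R\quad\text{in }\Omega^-,\qquad\xi=0&&\text{on }\Sigma^-,\\
&\dot v\cdot N=\mathscr D\psi+g,\qquad G_1=\nabla'\cdot(w\psi+z)&&\text{on }\Sigma,\\
&\dot q=w\cdot\nabla'\xi-b\psi+\s\nabla'\cdot(B\omega)+\varpi,\quad\omega=\nabla'\psi+\varrho\qquad&&\text{on }\Sigma .
\end{alignat}
\end{subequations}
Define
\begin{gather*}
2\mathcal E=\int_{\Omega^+}\bA_0V\cdot V+\int_{\Omega^-}\cA\nabla\xi\cdot\nabla\xi+\int_\Sigma(\s B\omega\cdot\omega+b\psi^2),\\
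\mathcal X=\|V\|+\|(\nabla\xi,R)\|+|(\psi,g)|_0+\sqrt\s\,|(\nabla'\psi,\nabla'g,\varrho,\tp\varrho)|_0 .
\end{gather*}

\begin{lemma}\label{basic}
If $V$, $\nabla\xi$, $R$, $\psi$, $\omega$ are of class $H^1$ in space and time, then
\[
\Big|\mathcal E'-\int_\Sigma\varpi\,\dot v\cdot N\Big|\lesssim\mathcal X^2+\|V\|\|f\|+\|\nabla\xi\|\big(\|\tp R\|+|(\psi,g,z,\mathscr Dz)|_{1/2}\big).
\]
The constant depends only on the $W^{1,\infty}$ norms of $\bA_\mu,N,\cA,B,b,u,w$ and on $\|\nabla'^2u\|_{L^\infty}$.
\end{lemma}

\begin{proof}
We write $\simeq$ for equality up to the right-hand side. The interior equation gives $\frac12\frac{d}{dt}\int\bA_0V\cdot V\simeq\int_\Sigma\dot q\,(\mathscr D\psi+g)$. Integration by parts on $\T^2$ yields
\[
\int_\Sigma\big(\s\nabla'\cdot(B\omega)-b\psi\big)(\mathscr D\psi+g)\simeq-\int_\Sigma(\s B\omega\cdot\mathscr D\omega+b\psi\mathscr D\psi)\simeq-\frac12\frac d{dt}\int_\Sigma(\s B\omega\cdot\omega+b\psi^2).
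\]
For the vacuum term, recall that $|\xi|_{1/2}\lesssim\|\xi\|_{H^1}\lesssim\|\nabla\xi\|$ and that Lipschitz functions are multipliers on $H^{\pm1/2}$. With $Z=w\psi+z$ we obtain
\[
\int_\Sigma w\cdot\nabla'\xi\,(\mathscr D\psi+g)\simeq\int_\Sigma\nabla'\xi\cdot\mathscr DZ=-\int_\Sigma\xi\Big(\mathscr DG_1+\sum_{i,j}\p_iu_j\,\p_jZ_i\Big)\simeq-\int_{\Omega^-}\nabla\cdot(\xi\,\mathscr DG).
\]
Here $\nabla\cdot\mathscr DG=\sum_{i,j\in\{2,3\}}\p_iu_j\,\p_jG_i$, and this contributes $O(\|\xi\|_{H^1}\|G\|)$ after an integration by parts in $x_j$. What remains is
\[
-\int_{\Omega^-}\nabla\xi\cdot\mathscr D(\cA\nabla\xi+R)\simeq-\frac12\frac d{dt}\int_{\Omega^-}\cA\nabla\xi\cdot\nabla\xi .\qedhere
\]
\end{proof}

\section{Nonlinear Analysis}\label{sec:non}

\subsection{Existence for the regularization}
Let the data be smooth and compatible to all orders. By Borel's lemma there is a smooth $\varphi^a$ with $\p_t^j\varphi^a(0)=\varphi_{(j)}$ for all $j$. Using the operator of \cite{Z1}, we replace \eqref{NPd} by
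\begin{equation}\label{reg}
q=\tfrac12|h|^2+\s\cH(\varphi)-\kappa\cP(\varphi-\varphi^a),\qquad\cP=\Lambda^2(\p_t+\Lambda^2),\qquad0<\kappa\le1 .
\end{equation}
Because $\varphi^a$ is subtracted, the data remain compatible to all orders.

We need one classical linear result \cite{Rauch,Secchi}. Consider a symmetric hyperbolic system with smooth coefficients, whose boundary matrix has constant rank on the boundary, together with a smooth maximal nonnegative boundary condition. If the interior and boundary sources are smooth and \emph{flat}, that is, vanish to infinite order at $t=0$, then there is a unique smooth flat solution.

\begin{proposition}\label{exist}
Let $\kappa>0$, and let $\varphi^a$ and $\jc$ be smooth. Consider smooth initial data with $U_0\in\mathcal O$ and $\p_1\Phi>0$, which satisfy the constraints and are compatible to all orders with the regularized problem. Then that problem has a smooth solution on some interval $[0,T]$.
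\end{proposition}

\begin{proof}
\emph{Step 1: the linear problem.} Let $W=(q,v\cdot N,v',H\cdot N,H',S)$ and write $U=JW$. The equation $\cL U=0$ becomes $\hat\cL W=F$, with
\[
\hat\cL=\sE_{e_1}\p_1+\sum_\mu J^{\mathsf T}\bA_\mu J\,\p_\mu,\qquad F=-J^{\mathsf T}(\cL J)W .
\]
Let $\mathcal S$ be the affine space of smooth pairs $(W,\varphi)$ which have the formal Taylor series at $t=0$ and satisfy $W_2=\p_t\Phi$ and $W_5=0$ on $\Sigma\cup\Sigma^+$. The formal series satisfies these conditions, since $H\cdot N$ obeys a homogeneous transport equation on the boundary. So $\mathcal S$ is nonempty.

Given $(\mathring W,\mathring\varphi)\in\mathcal S$, let $\mathring h$ be the vacuum field determined by $\mathring\varphi$, evaluate $\hat\cL$, $F$, $J$ at $(\mathring W,\mathring\varphi)$, and consider
\begin{equation}\label{it}
\left\{\begin{aligned}
&\hat\cL W=F+\chi\,\mathring H'\cdot\nabla'\p_t(\mathring\varphi-\varphi)\,J^{\mathsf T}\se_5\quad\text{in }\Omega^+,\qquad W_2=0\quad\text{on }\Sigma^+,\\
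&W_2=\p_t\varphi,\qquad W_1+\kappa\cP\varphi=\mathring{\mathsf g}:=\tfrac12|\mathring h|^2+\s\cH(\mathring\varphi)+\kappa\cP\varphi^a\quad\text{on }\Sigma .
\end{aligned}\right.
\end{equation}
The extra interior term preserves the constraint $W_5=0$. Indeed, multiply the system by $J^{-\mathsf T}$ and take the scalar product with $(0,0,\mathring N,0)$. On $\Sigma$ this gives
\[
(\p_t+\mathring v'\cdot\nabla')W_5-\mathring H'\cdot\nabla'W_2=-\mathring H'\cdot\nabla'\p_t\mathring\varphi+\mathring H'\cdot\nabla'\p_t(\mathring\varphi-\varphi).
\]
Thus $(\p_t+\mathring v'\cdot\nabla')W_5=0$ on $\Sigma$, and the same holds on $\Sigma^+$.

\emph{Step 2: solvability.} Subtracting an element of $\mathcal S$ reduces \eqref{it} to the case $(\theta,\nu)=(1,0)$ of
\[
\hat\cL W=f+\theta\bm C\nabla'\p_t\varphi,\quad W_2|_{\Sigma^+}=0,\quad(W_2+\nu W_1)|_\Sigma=\theta\p_t\varphi,\quad W_1|_\Sigma+\kappa\cP\varphi=\mathsf g ,
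\]
with a smooth matrix $\bm C$ and with flat sources and unknowns. For $\psi=\tp^\alpha\varphi$, the boundary term in the energy identity for $\tp^\alpha W$ is
\begin{equation}\label{flux}
\int_\Sigma\tp^\alpha W_1\,\tp^\alpha W_2=-\nu|\tp^\alpha W_1|_0^2-\theta\kappa\Big(|\p_t\psi|_1^2+\frac12\frac d{dt}|\psi|_2^2\Big)+\theta\int_\Sigma\tp^\alpha\mathsf g\,\p_t\psi .
\end{equation}
The dissipation absorbs the term with $\bm C$. Lemma \ref{int} and Gr\"onwall's inequality give, for every $m\ge5$ and uniformly in $\theta,\nu\in[0,1]$,
\begin{equation}\label{linest}
\sup_t\big(\|W\|_{m,*}^2+\theta|\varphi|_{m,2}^2\big)+\nu\int_0^T|W_1|_{m,0}^2\lesssim\int_0^T\big(\|f\|_{m,*}^2+|\mathsf g|_{m,0}^2\big).
\end{equation}

Fix $\nu>0$. For a smooth flat function $y$ on $\Sigma$, solve $\kappa\cP\varphi=y$. Then solve the first three equations with $f=0$, $\theta=1$ by the classical result, and set $\mathcal Ky=W_1|_\Sigma$. Since $\int|\p_t\varphi|_{m,1}^2\lesssim\int|y|_{m,0}^2$ and $\nu>0$, the same energy argument shows that $\mathcal K$ is bounded on the closure of the smooth flat functions in $H^m((0,T)\times\T^2)$. Estimate \eqref{linest} with $\mathsf g=y+\theta\mathcal Ky$ gives $\|y\|_{H^m}\lesssim\|(I+\theta\mathcal K)y\|_{H^m}$ uniformly in $\theta$. By the method of continuity, $I+\mathcal K$ is invertible for every $m$.

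Hence the problem with $\theta=1$ and $\nu>0$ has a smooth flat solution for all $f$ and $\mathsf g$. Letting $\nu\to0$ by means of \eqref{linest}, we obtain a unique solution of \eqref{it} in $\mathcal S$.

\emph{Step 3: a fixed point.} Put
\[
\cY_m(t)=\|W\|_{m,*}^2+|\varphi|_{m,2}^2+\int_0^t|\p_t\varphi|_{m,1}^2 ,
\]
and define $\mathring\cY_m$ likewise. Let $m\ge10$ and assume that $\cY_{m-1},\mathring\cY_{m-1}\le K$. Then \eqref{A1} holds, because $\bA_1$ vanishes on the boundary and $\p_1\tp\bA_1$ is bounded. For $|\alpha|=m$,
\[
\|F\|_{m,*}+\|(\tp^\alpha\hat\cL)W\|+|\mathring{\mathsf g}|_{m,0}\le C(K)\big(1+\mathring\cY_m^{1/2}+|\p_t\mathring\varphi|_{m,1}\big).
\]
To see this, note that in each product at most one factor receives more than $m/2$ derivatives, and that the others are bounded. For $\mathring h$, tangential differentiation of $\nabla\cdot(\cA(\nabla\phi+e_1\times\jc))=0$ and of its boundary conditions gives $\|\tp^\beta\mathring h\|_{H^1}\le C(K)(1+|\mathring\varphi|_{m,2})$ for $|\beta|\le m$. The extra term in \eqref{it} obeys the same bound as $F$, with $|\p_t\varphi|_{m,1}$ added. Lemma \ref{int}, identity \eqref{flux}, and Young's inequality now yield
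\[
\cY_m(t)\le C_m+\tfrac12\mathring\cY_m(t)+C_m\int_0^t(\cY_m+\mathring\cY_m),\qquad C_m=C_m(K).
\]
So the bound $\cY_m\le R_me^{8C_mt}$ passes from $(\mathring W,\mathring\varphi)$ to $(W,\varphi)$ whenever $R_m\ge4C_m$.

First take $K=\cY_9(0)+1$ and fix $R_{10}$. Since $\cY_9'\lesssim\cY_{10}$, a continuity argument shows that for small $T$ the bound $\cY_9\le K$ is preserved too, and that the states stay close to the initial one. With this $T$, fix $R_{11},R_{12},\dots$ in turn. The $R_m$ can be taken so large that a given element of $\mathcal S$ satisfies all the bounds.

The bounds then define a nonempty convex subset of $\mathcal S$ that is compact in $C^\infty$. The solution map of \eqref{it} sends this set into itself and has a closed graph. By the Schauder--Tychonoff theorem it has a fixed point. The divergence constraint holds for the fixed point, because $\dt(\nabla\cdot H/\rho)=0$ in the original variables.
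\end{proof}

\subsection{Uniform energy estimates}
Fix a compact neighbourhood $\mathcal O_1\subset\mathcal O$ of $\mathcal O_0$, and $d_1>d$ with $d_1\|\chi'\|_{L^\infty}<1$. From now on
\[
\cN_m=1+\|\jc\|_{H^{m+1}}+E_m+\sqrt\kappa\,|\varphi|_{m,2},\qquad\jmath_m(t)=|\jc|_{m+1,0}+\kappa|\cP\varphi^a|_{m,0}^2 .
\]

\begin{proposition}\label{apriori}
Let $m\ge5$. Every smooth solution of the regularized problem with $U\in\mathcal O_1$ and $|\varphi|\le d_1$ satisfies
\begin{gather}
\cN_m(t)^2\le C_0\,\cN_m(0)^2+C_1\sup_{[0,t]}\cN_m\int_0^t\big(\cN_m+|\varphi|_{m,1/2}+\jmath_m\big),\label{main}\\
\big(\s^{1/4}+\min_\Sigma|H\times h|\big)\,|\varphi|_{m,1/2}\le C_1\cN_m .\label{half}
\end{gather}
Here $C_0$ depends only on $\cN_n(0)$ and $\sup_{[0,t]}E_4$, and $C_1$ depends only on $\sup_{[0,t]}\cN_n$.
\end{proposition}

\begin{proof}
The symbol $\lesssim$ hides a constant of type $C_1$. In estimates at the fixed time $t=0$, this constant is of type $C_0$. We call a function \emph{controlled} if its squared $L^2$ norm is bounded by the right-hand side of \eqref{main}. Integration in time shows that
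\begin{equation}\label{low}
\ell\ \text{ is controlled if }\ \|\ell\|\lesssim\cN_m\ \text{ and }\ \|\p_t\ell\|\lesssim\cN_m+\jmath_m .
\end{equation}
So only derivatives of order exactly $m$ need to be considered.

\emph{Step 1: derivatives of $U$ with a normal component.} By \eqref{emb}, $E_5$ bounds $\D^\gamma U$ for $\langle\gamma\rangle\le2$, as well as $\mathrm D^\gamma h$ and $\tp^\gamma\varphi$ for $|\gamma|\le3$, in $L^\infty$. The functions $v\cdot N-\p_t\Phi$ and $H\cdot N$ vanish on the boundary, so $|\bA_1|\lesssim\sigma$. It follows that $\tp\mathcal TU$ is bounded. The identities
\begin{equation}\label{normal}
N\cdot\p_1v=-(\mathcal TU)_1,\qquad\p_1q=-(\mathcal TU)_2,\qquad N\cdot\p_1H=-\p_1\Phi\,\nabla'\cdot H'
\end{equation}
then show that $\tp\p_1(v\cdot N-\p_t\Phi)$ and $\tp\p_1(H\cdot N)$ are bounded. This proves \eqref{A1}. By Lemma \ref{int}(b), $\D^\alpha U$ is controlled if $\alpha_1+\alpha_4>0$.

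On $\Sigma$, \eqref{normal} expresses $N\cdot\p_1v$ and $\p_1q$ through $U$ and $\tp U$. Hence these traces, like that of $\tp U$, are bounded in $W^{1,\infty}_{t,x'}$ and in $H^3(\T^2)$ in terms of $E_5$. Also $|b|\le C(E_4)$.

\emph{Step 2: the interface.} Let $|\beta|=m-1$ and $\zeta=\tp^\beta\varphi$. For $u\in\{v,H,h\}$ put $\tau_u=\tp^\beta(u\cdot N)-u\cdot\tp^\beta N$. We claim that
\begin{equation}\label{tau}
\|\tau_u\|_1\lesssim\cN_m,\qquad\text{and hence}\qquad|\tau_u|_{1/2}\lesssim\cN_m .
\end{equation}
Lemma \ref{prod} covers all terms except $N\cdot\tp^\beta\p_1v$ and $N\cdot\tp^\beta\p_1H$. These are estimated by Lemma \ref{int}(a) and by \eqref{normal}. On $\Sigma$, conditions \eqref{NPc} give
\begin{equation}\label{zeta}
\p_t\zeta+v'\cdot\nabla'\zeta=\tau_v,\qquad H'\cdot\nabla'\zeta=\tau_H,\qquad h'\cdot\nabla'\zeta=\tau_h .
\end{equation}
The first equation implies $\frac d{dt}|\nabla'\zeta|_0^2\lesssim\cN_m^2+|\tau_v|_{1/2}|\nabla'\zeta|_{1/2}$, so $\nabla'\zeta$ is controlled. Next,
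\[
|\tau_v(t)-\tau_v(0)|_0^2\le C\|\tau_v(t)-\tau_v(0)\|_{H^1}\|\tau_v(t)-\tau_v(0)\|\lesssim\sup_{[0,t]}\cN_m\int_0^t\cN_m .
\]
Thus $\p_t\zeta=\tau_v-v'\cdot\nabla'\zeta$ is controlled as well.

The matrix with rows $H'$ and $h'$ has determinant $\pm|H\times h|/|N|$. It is Lipschitz, so its commutator with $\Lambda^{1/2}$ is bounded on $L^2$. Applying $\Lambda^{1/2}$ to the last two equations in \eqref{zeta}, we get $\min_\Sigma|H\times h|\,|\nabla'\zeta|_{1/2}\lesssim\cN_m$. The first equation gives the same bound for $\p_t\zeta$. Finally, $\s^{1/4}|\varphi|_{m,1/2}\le E_m$ by interpolation. This proves \eqref{half}.

\emph{Step 3: good unknowns in the vacuum.} Let $|\alpha|=m$, $\psi=\tp^\alpha\varphi$, and $\Psi=\chi\psi$. With $\phi$ from \eqref{pot}, define
\[
Z=\sum_{|\beta|\le1}\binom\alpha\beta\tp^\beta h\;\tp^{\alpha-\beta}\Phi,\qquad\xi=\tp^\alpha\phi-Z_1,\qquad G=\tp^\alpha(Qh)-\cR Z' .
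\]
Then $\nabla\cdot G=0$ and $\xi|_{\Sigma^-}=0$. On $\Sigma$ we have $G_1=\nabla'\cdot(h'\psi+z)$, where $z=\sum_{|\beta|=1}\binom\alpha\beta\tp^\beta h'\,\tp^{\alpha-\beta}\varphi$. By the Leibniz rule,
\begin{equation}\label{xi}
\nabla\xi=P\tp^\alpha h-\Psi\nabla h_1+R^{(1)},\qquad G=Q\tp^\alpha h-\Psi\cR h'+R^{(2)} .
\end{equation}
Apart from $e_1\times\tp^\alpha\jc$, the remainders consist of products $\tp^\beta h\,\nabla\tp^{\alpha-\beta}\Phi$ with $2\le|\beta|\le m-1$ and $\nabla\tp^\beta h\,\tp^{\alpha-\beta}\Phi$ with $|\beta|=1$. They contain at most $m-1$ derivatives of $h$ and $\varphi$; this is the purpose of the terms with $|\beta|=1$ in $Z$.

By \eqref{pot}, $G=\cA\nabla\xi+R$ with $R=R^{(2)}-\cA R^{(1)}$. Since $h\cdot N=0$ on $\Sigma$, we have $h'\cdot(P\tp^\alpha h)'=h\cdot\tp^\alpha h$ there. Consequently
\[
\tp^\alpha\big(\tfrac12|h|^2\big)=h'\cdot\nabla'\xi+\psi\,h'\cdot\nabla'h_1+R_0\quad\text{on }\Sigma,\qquad R_0:=\tp^\alpha\big(\tfrac12|h|^2\big)-h\cdot\tp^\alpha h-h'\cdot(R^{(1)})' .
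\]
By Lemma \ref{prod}, each $\ell\in\{R^{(1)},R,R_0\}$ satisfies $\|\ell\|\lesssim\cN_m$ and $\|\mathrm D\ell\|\lesssim\cN_m+\jmath_m$.

\emph{Step 4: good unknowns in the fluid.} With $r$ from Lemma \ref{int}(c), let
\[
V=\tp^\alpha U-\Psi\p_1^\Phi U+r\se_2-R_0^\sharp\se_1 .
\]
By \eqref{coef} and \eqref{Ld1}, both $\cL(\Psi\p_1^\Phi U)$ and $-(\tp^\alpha\cL)U$ are equal to $\sum_{\mu\ne1}\p_\mu\Psi\,A_\mu\p_1U$ up to terms of norm $\lesssim\cN_m$. Lemma \ref{int}(c) therefore gives $\|\cL V\|\lesssim\cN_m+\jmath_m$.

Now apply $\tp^\alpha$ to $\p_t\varphi=v\cdot N$ and to \eqref{reg}. We find that $(V,\xi,\psi)$ solves \eqref{LP} with $u=v'$, $w=h'$, $B=\mathfrak f'(\nabla'\varphi)$, the coefficient $b$ of \eqref{Taylor}, and
\begin{gather*}
g=\sum_{|\beta|=1}\binom\alpha\beta\tp^\beta v'\cdot\nabla'\tp^{\alpha-\beta}\varphi-\psi\,N\cdot\p_1v,\\
\varrho=B^{-1}\tp^\alpha\mathfrak f(\nabla'\varphi)-\nabla'\psi,\qquad\varpi=-\kappa\cP(\psi-\tp^\alpha\varphi^a).
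\end{gather*}
The correction $r$ has removed all high derivatives of $v$ from $g$. By Step 1,
\[
|g|_s\lesssim|\varphi|_{m,s}\quad(0\le s\le2),\qquad|(z,\mathscr Dz)|_{1/2}\lesssim|\varphi|_{m,1/2} .
\]
In $\varrho$ and $\tp\varrho$, any factor $\nabla'\tp^\gamma\varphi$ with $|\gamma|=m$ has a bounded coefficient, and the other terms fall under Lemma \ref{prod}. Hence $\mathcal X\lesssim\cN_m$.

Put $y=v'\cdot\nabla'\psi+g$, so that $\dot v\cdot N=\p_t\psi+y$. We have $|y|_1\lesssim|\varphi|_{m,2}$, and an integration by parts gives $|\int\Lambda^2\psi\,\Lambda^2y|\lesssim|\varphi|_{m,2}^2$. Thus
\begin{align*}
\int_\Sigma\varpi\,\dot v\cdot N+\frac\kappa2\frac d{dt}|\psi|_2^2
&=-\kappa|\p_t\psi|_1^2-\kappa\int_\Sigma\Big(\Lambda\p_t\psi\,\Lambda y+\Lambda^2\psi\,\Lambda^2y-\cP\tp^\alpha\varphi^a\,(\p_t\psi+y)\Big)\\
&\le C_1(\cN_m^2+\jmath_m).
\end{align*}
Lemma \ref{basic} now yields
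\[
\frac d{dt}\Big(\mathcal E+\frac\kappa2|\psi|_2^2\Big)\le C_1\cN_m\big(\cN_m+|\varphi|_{m,1/2}+\jmath_m\big).
\]
The only term of $\mathcal E$ without a sign is $\int b\psi^2$, and $\psi$ is controlled by Step 2. It follows that $V$, $\nabla\xi$, $\sqrt\s\,\omega$, and $\sqrt\kappa\,\Lambda^2\psi$ are controlled. So are $r$, $R_0$, $R^{(1)}$, and $\sqrt\s\,\varrho$, by \eqref{low}. Moreover,
\[
\|\Psi\p_1^\Phi U\|+\|\Psi\nabla h_1\|\le C|\psi|_0\big(\|\p_1U\|_{L^2L^\infty}+\|\nabla h\|_{L^\infty}\big)\le C(E_4)|\psi|_0 .
\]
Therefore $\tp^\alpha U$, $\tp^\alpha h$, and $\sqrt\s\,\nabla'\psi$ are controlled.

\emph{Step 5: normal derivatives of $h$.} Equations \eqref{NPb} determine $N\times\p_1h$ and $N\cdot\p_1h$, so $\p_1h=\mathsf c(\nabla\Phi)\nabla'h$ with a smooth function $\mathsf c$. For $|\gamma|=m-1$,
\[
\mathrm D^\gamma\p_1h=\mathsf c\,\mathrm D^\gamma\nabla'h+(\mathsf c'\,\mathrm D^\gamma\nabla\Phi)\nabla'h+\ell ,
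\]
where $\ell$ satisfies \eqref{low} by Lemma \ref{prod}. The coefficients $\mathsf c$ and $\mathsf c'\nabla'h$ are bounded by $C(E_4)$. Induction on the number of normal derivatives completes the proof of \eqref{main}.
\end{proof}

\subsection{Approximation of the data}\label{sec:data}
Let $\varphi^a$ be a smooth function, let $h^a$ be its vacuum field, and let $U_0$ be smooth and satisfy the magnetic constraints. Compute $U_{(j)}$ from $\cL U=0$ with $\varphi=\varphi^a$, and consider the conditions
\begin{equation}\label{comp}
\p_t^\ell q=\p_t^\ell\big(\tfrac12|h^a|^2+\s\cH(\varphi^a)\big),\qquad\p_t^\ell(v\cdot N)=\p_t^{\ell+1}\varphi^a\qquad\text{on }\Sigma\text{ at }t=0 .
\end{equation}
If they hold for all $\ell$, then $\varphi_{(j)}=\p_t^j\varphi^a(0)$, and the data are compatible to all orders on $\Sigma$.

The case $\ell=0$ prescribes the traces of $q_0$ and $v_{0,1}$, and it makes $\bA_1$ vanish on $\Sigma$ at $t=0$. For $\ell\ge1$, the trace of $U_{(\ell)}$ then equals $(-A_0^{-1}\sE_N)^\ell\p_1^\ell U_0$ plus terms with fewer normal derivatives. The matrix $A_0^{-1}\sE_N$ acts on the pair $(\dot q,\dot v\cdot N)$ by the invertible map
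\[
(\dot q,\dot v\cdot N)\mapsto\big((\rho/\rho_p+|H|^2)\,\dot v\cdot N,\ |N|^2\dot q/\rho\big).
\]
Hence there is a unique change of $\p_1^\ell(q_0,v_{0,1})|_\Sigma$ that achieves \eqref{comp} at order $\ell$. It equals the defect multiplied by a smooth matrix function of $(U_0,\nabla'\varphi_0)$. It affects neither the lower orders nor $H_0$. The conditions $\p_t^\ell v_1=0$ on $\Sigma^+$ are achieved in the same way.

\begin{lemma}\label{dense}
Data admissible of order $m$ are limits of smooth data that satisfy the constraints and are compatible to all orders. The convergence holds for $U_0$ in $H^m$, for $\varphi_{(j)}$ in $H^{m+1-j}$ with $j\le m$, and for $\jc$ in $H^{m+1}$. In particular $M_m$ and $\delta$ converge.
\end{lemma}

\begin{proof}
If $\s>0$, Definition \ref{def}(c) gives $\p_t^j\cH(\varphi)|_{t=0}\in H^{m-1/2-j}$ for $j\le m-1$. This function differs from $\mathfrak f'(\nabla'\varphi_0):\nabla'^2\varphi_{(j)}$ by an element of $H^{m-j}$. By elliptic regularity, $\varphi_{(j)}\in H^{m+3/2-j}$ for these $j$.

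For any $\s\ge0$, mollify $\jc$ and the $\varphi_{(j)}$, and let $\varphi^{a,i}=\sum_{j\le m}t^j\varphi^i_{(j)}/j!$. The field $QH_0\in H^m$ is divergence free and tangent to the boundary. Approximate it by smooth fields with the same properties, using the Leray projection; this defines $H_0^i$. Approximate the other components of $U_0$ by arbitrary smooth functions.

For $\ell\le m-1$ the defects in \eqref{comp} and on $\Sigma^+$ tend to zero in $H^{m-1/2-\ell}$. Remove them successively, using a right inverse of the trace map that preserves smoothness. Each correction tends to zero in $H^m$, so the later defects still tend to zero.

For $\ell\ge m$ use corrections $x_1^\ell\vartheta(x_1/r_\ell)c_\ell(x')/\ell!$, and their analogues near $\Sigma^+$. Their $H^\ell$ norms tend to zero with $r_\ell$, so they can be made smaller than $2^{-\ell}/i$. The resulting series converges in $C^\infty$, and its sum tends to zero in $H^m$ as $i\to\infty$.
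\end{proof}

The same procedure, with $\varphi^a$ fixed, turns smooth compatible data for $\s=0$ into compatible data for small $\s>0$ at distance $O(\s)$ in $H^m$. So the families described after Theorem \ref{thm2} exist.

\subsection{Proof of Theorem \ref{thm2}}
Write $[\,\cdot\,]$ for differences, so that $[U]=U-\tilde U$, and put $\psi=[\varphi]$, $\Psi=\chi\psi$. Constants depend on $K$ and $\mathcal O_1$, and $X\lesssim1$. The Gagliardo--Nirenberg inequalities and the identity $\p_t\psi+\tilde v'\cdot\nabla'\psi=[v]\cdot N$ give
\begin{equation}\label{GN}
\|\psi\|_{L^\infty}+|\psi|_1\lesssim X^{4/5},\qquad\|[U]\|_{L^\infty}+\|\tp\psi\|_{L^\infty}\lesssim X^{2/5} .
\end{equation}

In the vacuum let $\xi=[\phi]-\Psi\tilde h_1$ and $G=[Qh]-\cR(\Psi\tilde h')$. Then $\nabla\cdot G=0$, $G_1|_\Sigma=\nabla'\cdot(\tilde h'\psi)$, and, by \eqref{pot},
\[
\nabla\xi=P[h]-\Psi\nabla\tilde h_1,\qquad G=Q[h]-\Psi\cR\tilde h'=\cA\nabla\xi+R,\qquad R=\Psi[\cA]\nabla\tilde h_1 .
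\]
From \eqref{GN} we get $\|(R,\tp R)\|\lesssim X$. On $\Sigma$ we have $\tilde h'\cdot\nabla'\psi=[h]\cdot N$, and therefore
\[
\big[\tfrac12|h|^2\big]=\tilde h'\cdot\nabla'\xi+\psi\,\tilde h'\cdot\nabla'\tilde h_1+R_0,\qquad R_0:=\tfrac12|[h]|^2-[h_1]\,[h]\cdot N .
\]
Since $R_0$ is quadratic in $[h]$, it satisfies $\|R_0\|_1\lesssim X$.

In the fluid let $V=[U]-\Psi\p_1^{\tilde\Phi}\tilde U-(R_0^\sharp+[\s]\cH(\tilde\varphi))\se_1$. The leading terms containing $\tp\Psi$ cancel, as in Step 4 above. With \eqref{Ld1} and \eqref{GN} this gives
\[
\|\cL V\|\lesssim X+\|\Psi(\cL-\tilde\cL)\p_1^{\tilde\Phi}\tilde U\|\lesssim X+X^{6/5}\|\mathrm D\p_1^{\tilde\Phi}\tilde U\|\lesssim X .
\]
So \eqref{LP} holds with $u=\tilde v'$, $w=\tilde h'$, $b=\tilde b$, $g=-\psi N\cdot\p_1\tilde v$, $B=\int_0^1\mathfrak f'(\nabla'\tilde\varphi+\theta\nabla'\psi)\,d\theta$, and $z=\varrho=\varpi=0$. The trace of $\p_1\tilde v$ is bounded in $H^2(\T^2)$, so $|g|_s\lesssim|\psi|_s$ for $0\le s\le1$.

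We claim that $|\psi|_{1/2}\lesssim X$. This is clear if $\s^{1/4}\ge1/(2K)$. Otherwise $|\tilde H\times\tilde h|\ge1/(2K)$. The field $G$ and its analogue for $H$ are divergence free and have $L^2$ norm $\lesssim X$. Their normal traces $\nabla'\cdot(\tilde h'\psi)$ and $\nabla'\cdot(\tilde H'\psi)$ thus have $H^{-1/2}$ norm $\lesssim X$. Solving for $\nabla'\psi$ proves the claim. Lemma \ref{basic} now gives $|\mathcal E'|\lesssim X^2$, and hence
\begin{equation}\label{diff}
X(t)^2\lesssim X(0)^2+|\psi(t)|_0^2+\int_0^tX^2 .
\end{equation}

It remains to estimate $|\psi|_0$. For $0<\lambda<1$ put $\psi_\lambda=\psi-\int_0^1\vartheta(x_1/\lambda)(\bA_0V)_1\,dx_1$, so that $|\psi-\psi_\lambda|_0\lesssim\lambda^{1/2}X$. Multiply the first component of $\cL V$ by $\vartheta(x_1/\lambda)$ and integrate in $x_1$. The boundary term is $-\dot v\cdot N=-\mathscr D\psi-g$, and we obtain $|\p_t\psi_\lambda|_{-1}\le C_\lambda X$. For any $\theta>0$, therefore,
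\[
|\psi|_0\le\theta|\psi|_{1/2}+C_\theta|\psi|_{-1}\le(C\theta+C_\theta\lambda^{1/2})X+C_{\theta,\lambda}\Big(X(0)+\int_0^tX\Big).
\]
Choose $\theta$ and then $\lambda$ small, insert the result in \eqref{diff}, and apply Gr\"onwall's inequality.\qed

\subsection{Proof of Theorem \ref{thm1}}
First let the data be smooth and compatible to all orders. For each fixed $m$ and all small $\kappa$ we have $\cN_m(0)\le M_m+2$ and $\int_0^t\jmath_m\le(M_m+1)t^{1/2}$. Note also that $\varepsilon\le C(M_5)$. Take a maximal smooth solution of the regularized problem, and consider the times up to which $\cN_5\le K$, with $K>M_5+2$ to be chosen.

For $t\le c(K)$, integration in time gives $E_4\le M_5+1$, $U\in\mathcal O_1$, and $|\varphi|\le d_1$. So the constant $C_0$ for $m=5$ depends only on $M_5$. We also have $|H\times h|\ge\delta-C(K)t$ on $\Sigma$. For $t\le c(K)\varepsilon$, the first factor in \eqref{half} is thus at least $\varepsilon/2$, and \eqref{main} gives
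\[
\cN_5(t)^2\le C(M_5)+C(K)(t/\varepsilon+t^{1/2}).
\]
Take $K^2\ge4C(M_5)$ and then $c$ small. By continuity, $\cN_5<K$ for $t\le c\varepsilon$ as long as the solution exists. For $m\ge6$, \eqref{main}--\eqref{half} give $\sup_{[0,t]}\cN_m\le C+C\varepsilon^{-1}\int_0^t\cN_m$, whence
\begin{equation}\label{high}
\cN_m(t)\le Ce^{Ct/\varepsilon},\qquad C=C\big(M_m,\sup\cN_{m-1}\big).
\end{equation}
By induction all norms are bounded. The solution therefore extends smoothly to the end point of its interval, where Proposition \ref{exist} applies again. Hence it exists on all of $[0,c\varepsilon]$.

For (ii), put $\varepsilon_0=\s^{1/4}$. As long as $\cN_5\le K$ and $t\le c(K)$, estimate \eqref{high} holds with $\varepsilon_0$ in place of $\varepsilon$. We now use $|\varphi|_{5,1/2}\le C\cN_6$ in \eqref{main} and obtain
\[
\cN_5(t)^2\le C(M_5)+C_2\big(te^{C_2t/\varepsilon_0}+t^{1/2}\big),\qquad C_2=C_2(M_6).
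\]
For $t\le c'\s^{1/4}\log(2+1/\s)$ with $c'C_2\le1/8$, the bracket is at most $C\sqrt{c'}$, uniformly in $\s\le\s_0$. So for small $c'$ the bound $\cN_5<K$ persists on this interval, and \eqref{high} bounds the higher norms.

All these bounds are uniform in $\kappa$. Letting $\kappa\to0$ along a subsequence, we get a smooth solution of \eqref{NP} with the stated estimates.

For admissible data, apply this result to the approximations of Lemma \ref{dense}, after enlarging $\mathcal O_0$ and $d$ slightly. The bound on $E_5$ gives a subsequence along which $U$ converges in $C^0$, $h$ in $C^1$, and $\varphi$ in $C^2$. All derivatives occurring in $E_m$ converge weakly-$*$. The limit solves \eqref{NP} and inherits the estimates.

On these time intervals, either $\s>0$ or $|H\times h|\ge\delta/2$ on $\Sigma$. Uniqueness therefore follows from Theorem \ref{thm2}.\qed

\section{Optimality}\label{sec:opt}

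We prove the two parts of Theorem \ref{thm3} together and omit the index $i$. Let $h_*=\sqrt{2q_*}$. Choose wave numbers $k\in2\pi\mathbb N$ tending to infinity, and constants $\gamma,\nu$, as follows:
\[
\begin{array}{llll}
\text{case (i):}&\gamma=-1,&\nu=1,&(\s^{1/4}+\delta)^2k\to0,\quad T^2k\to\infty;\\[1mm]
\text{case (ii):}&\gamma=1,&\nu=0,&\delta=0,\quad\s k^2\to\rho_*/2 .
\end{array}
\]
Here $\gamma$ will be the acceleration of the interface, and $\nu=1$ makes the vacuum field turn.

\subsection{Construction of the data}
Let $\jc=(0,\nu t,-h_*)$. If $\varphi$ does not depend on $x_2$, the vacuum field is $h=h_*e_2+\nu t\,\mathfrak h[\varphi]$, where $\mathfrak h[\varphi]$ is the solution with $\mathfrak h_2=0$ and $\mathfrak h_3|_{\Sigma^-}=1$. Condition \eqref{NPd} becomes
\begin{equation}\label{dyn2}
q-q_*=\nu t^2\,\Pi[\varphi]+\s\cH(\varphi),\qquad\Pi[\varphi]=\tfrac12|\mathfrak h[\varphi]|^2\big|_\Sigma .
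\end{equation}
The implicit function theorem, applied to the potential in $H^2(\Omega^-)$, shows that $\Pi$ is smooth from a neighbourhood of zero in $H^2(\T)$ to $L^2(\T)$. For a constant $c$, separation of variables gives
\begin{equation}\label{Pi}
\Pi[c]=\tfrac12,\qquad\Pi'[c]=-|\p_3|\tanh\big((1+c)|\p_3|\big).
\end{equation}
Set
\[
a=k^{1/2-m},\qquad\varphi^a=\tfrac12\gamma t^2+at\cos kx_3,\qquad H_0=(\delta/h_*)e_3,\qquad v_0'=0,\qquad S_0=S_* .
\]
By \S\ref{sec:data}, conditions \eqref{comp} determine the functions $c_\ell=\p_1^\ell(q_0,v_{0,1})|_\Sigma$. They are even and $2\pi/k$-periodic in $x_3$, and $c_0=(q_*,a\cos kx_3)$. Let $\bar c_\ell$ be the constants obtained for $a=0$; they are bounded uniformly in $k$. We claim that
\begin{equation}\label{cl}
|\p_3^j(c_\ell-\bar c_\ell)|\le C_{\ell,j}\,ak^{\ell+j} .
\end{equation}

The prescribed boundary values obey such bounds. Indeed, at $t=0$ the function $\s\p_t^\ell\cH(\varphi^a)$ is a multiple of $\s\p_3(ak\sin kx_3)^\ell$, and $\s k\lesssim1$. The part of $\p_t^\ell(t^2\Pi[\varphi^a])$ that depends on $a$ vanishes for $\ell\le2$ and has $L^2$ norm $O(ak^2)$. It is a trigonometric polynomial in $kx_3$ of degree at most $\ell$, because $\Pi$ commutes with translations. All other terms in the equation for $c_\ell$ are products of derivatives $\p_3^jc_{\ell'}$ with $\ell'<\ell$ and $\sum(\ell'+j)\le\ell$, with coefficients smooth in $c_0$. So \eqref{cl} follows by induction.

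Now define
\[
(q_0,v_{0,1})=(q_*,0)+\vartheta(kx_1)(c_0-\bar c_0)+\sum_{\ell\ge1}\frac{x_1^\ell}{\ell!}\Big(\vartheta\Big(\frac{x_1}{r_\ell}\Big)\bar c_\ell+\vartheta\Big(\frac{kx_1}{r_\ell}\Big)(c_\ell-\bar c_\ell)\Big).
\]
By \eqref{cl} and Borel's argument, small radii $r_\ell$ can be chosen independently of $k$ so that
\begin{equation}\label{U0}
U_0=\bar U(x_1)+a\,U^\flat(kx_1,kx_3),
\end{equation}
where $\bar U$ and $U^\flat$ are bounded in $C^\infty$ and $U^\flat(y_1,y_3)=0$ for $y_1\ge1$. The sums over $\ell\ge1$ contribute as little as we wish to the uniform norms of $\bar U$ and $U^\flat$. In particular, we can ensure that $U_0\in\mathcal O_0$ and that $v_1^\flat$ is close to $\vartheta(y_1)\cos y_3$.

The data are constant near $\Sigma^+$, and they are compatible to all orders. We have
\[
\|U_0\|_{H^m}\lesssim1+ak^{m-1/2}\lesssim1,\qquad|\varphi_{(1)}|_{m-1}+\sqrt\s\,|\varphi_{(1)}|_m\lesssim1 .
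\]
It follows that $U_{(j)}$ is bounded in $H^{m-j}$. Because of the factor $t$ in front of $\mathfrak h$, so is $h_{(j)}$. Thus $M_m$ is bounded. At $t=0$ we have $|H\times h|=\delta$, and the momentum equation gives $b=-\gamma\rho$ on $\Sigma$. In case (i), therefore, $b\ge\rho_*/2$ for large $k$.

\subsection{An equation for a harmonic moment}
Suppose that solutions exist, along a subsequence, with the bound that Theorem \ref{thm3} denies. In case (i) we consider $t\le s_0k^{-1/2}$ with an arbitrary fixed $s_0$. In case (ii) we consider $t\le(2m+1)k^{-1/2}\log k$, which lies in the given interval if $L=L(m,\rho_*)$ is large. All $o(1)$ terms below are uniform on these intervals as $k\to\infty$.

Since $|\dt H|\lesssim|H|$, we have $|H-H_0|\lesssim\delta t$. Hence $|H|\lesssim\delta=o(k^{-1/2})$, and $|H\times h|\ge\delta/2$ on $\Sigma$. So Theorem \ref{thm2} gives uniqueness. It follows that the solution is independent of $x_2$ and $2\pi/k$-periodic in $x_3$. By reflection in the resulting planar problem, $\varphi$ is even and $v_3$ is odd in $x_3$.

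We now work in the original coordinates. Let $\bar\varphi(t)$ be the mean of $\varphi$, and define
\begin{gather*}
u=v-\bar\varphi'e_1,\qquad\Theta+\mathrm i\Theta^*=e^{-k(x_1-\bar\varphi)+\mathrm ikx_3},\qquad\hat\varphi=\int_\T\varphi\cos kx_3,\\
Y(t)=\int_{\Omega^+(t)}\rho\,\Theta,\qquad\eta(t)=k^{-1}\big(\|\p_3U\|_{L^2(\Omega^+(t))}+|\p_3\varphi|_0\big).
\end{gather*}
Periodicity gives $\eta\lesssim k^{-m}E_m$ and $|\p_3^j(\varphi-\bar\varphi)|\lesssim k^{j-3}$ for $j\le3$. On $\Sigma(t)$ we have $v_3=O(1/k)$, since it is odd and periodic, and $u_1=\p_t\varphi-\bar\varphi'+v_3\p_3\varphi=O(1/k)$. Thus
\begin{equation}\label{usmall}
|u_1|+|u_3|\lesssim|x_1-\bar\varphi|+1/k .
\end{equation}
Integration by parts in $x_3$ gives, for any $F$,
\begin{equation}\label{ibp}
\int_{\Omega^+(t)}F\Theta=\frac1k\int_\T(F\Theta^*)\big|_{\Sigma(t)}\p_3\varphi-\frac1k\int_{\Omega^+(t)}\p_3F\,\Theta^* ,
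\end{equation}
and the same holds with $(\Theta^*,-\Theta)$ in place of $(\Theta,\Theta^*)$. The $L^2$ norms of $\Theta$ and $\Theta^*$ are $O(k^{-1/2})$. With the weight on the right of \eqref{usmall} they are $O(k^{-3/2})$.

Conservation of mass gives $Y'=\int\rho u\cdot\nabla\Theta$. Taking $F=\rho$ and $F=\rho u_j$ in \eqref{ibp}, we find
\begin{equation}\label{Y}
Y=-\rho_*\hat\varphi+o(1)\eta,\qquad|Y|+k^{-1/2}|Y'|\lesssim\eta .
\end{equation}
The constant in the last inequality does not depend on $s_0$.

The function $\Theta$ is harmonic, and $N\cdot\nabla\Theta=-\p_3(\Theta^*|_{\Sigma(t)})$ on $\Sigma(t)$. The momentum equation therefore gives
\begin{equation}\label{Ypp}
Y''=k\bar\varphi''Y+\int_{\Omega^+(t)}(\rho\,u\otimes u-H\otimes H):\nabla^2\Theta-\int_\T(q-q_*)\,\p_3\big(\Theta^*|_{\Sigma(t)}\big)+O(e^{-k/2}).
\end{equation}
The last term comes from $\Sigma^+$. We estimate the others in turn.

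First, $\bar\varphi''=\gamma+O(t)$. By \eqref{usmall} and \eqref{ibp}, the volume integral is
\[
O\big(k^{1/2}+\delta k^{3/2}+\delta^2k^2\big)\eta=o(k)\eta .
\]
For the boundary integral we use \eqref{dyn2} and $\p_3^j(\Theta^*|_{\Sigma(t)})=\p_3^j\sin kx_3+o(k^j)$ for $j\le2$. Surface tension contributes
\[
\s\int_\T\mathfrak f(\p_3\varphi)\,\p_3^2\big(\Theta^*|_{\Sigma(t)}\big)=\s k^3\hat\varphi+o(k)\eta .
\]
The term with $\Pi$ is present only in case (i). There $t^2=O(1/k)$ and $|\varphi-\bar\varphi|_2\lesssim k^{2-m}$. By \eqref{Pi} and Taylor's formula at $\bar\varphi$, it contributes
\[
t^2k^2\hat\varphi+o(k)\eta+O(k^{4-2m}),
\]
and $k^{4-2m}=o(k^{1-m})$.

Put $s=k^{1/2}t$ and $y(s)=-k^mY$. Then \eqref{Y} and \eqref{Ypp} give
\begin{equation}\label{ode}
\ddot y=\Big(\gamma-\frac{\s k^2+\nu s^2}{\rho_*}\Big)y+o(1)(1+k^m\eta).
\end{equation}
Since $\varphi_0=0$, \eqref{Y} shows that $y(0)=o(1)$. By \eqref{U0},
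\[
\dot y(0)=\frac ka\int_{\Omega^+}\rho v_1e^{-kx_1}\cos kx_3=\frac{\rho_*}{2\pi}\int_0^{2\pi}\!\!\int_0^1v_1^\flat\,e^{-y_1}\cos y_3\,dy_1\,dy_3+o(1).
\]
This lies between two positive constants. After passing to a subsequence, $\dot y(0)\to c_*>0$.

\subsection{Proof of Theorem \ref{thm3}}
\emph{Case (i).} Here $k^m\eta$ is bounded, and \eqref{Y} gives $|\dot y|\le C$ with $C$ independent of $s_0$. By \eqref{ode}, $y$ converges in $C^1[0,s_0]$ to the solution of
\[
\ddot y_\infty+\mathcal Q\,y_\infty=0,\qquad\mathcal Q=1+s^2/\rho_*,\qquad y_\infty(0)=0,\quad\dot y_\infty(0)=c_* .
\]
As $s_0$ is arbitrary, $\dot y_\infty$ is bounded on $[0,\infty)$. On the other hand, $\mathcal Q^{-1/4}(\mathcal Q^{-1/4})''$ is integrable, so the Liouville--Green theorem \cite[Chapter 6]{Olver} applies. It shows that every nonzero solution satisfies
\[
\dot y_\infty(s)=\mathcal Q^{1/4}\Big(A\cos\Big(\int_0^s\mathcal Q^{1/2}+\theta_0\Big)+o(1)\Big)\qquad\text{as }s\to\infty ,
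\]
for some $A\ne0$ and some $\theta_0$. This is unbounded, a contradiction.

\emph{Case (ii).} Only $E_5$ is now bounded, so we must estimate $\eta$ in terms of $Y$. Let $V$ be the derivative of $U$ in the original variable $x_3$, and let $\psi=\p_3\varphi$. The vacuum field is constant. Hence $(V,\psi)$ solves \eqref{LP} with $|f|\lesssim|V|$, $g=-\psi N\cdot\p_1v$, $B=I+o(1)$, and $b=-\rho_*+o(1)$, while $\xi,R,w,z,\varrho,\varpi$ vanish. Lemma \ref{basic} gives $|\mathcal E'|\lesssim\mathcal X^2$.

Since $\varphi$ is even and $2\pi/k$-periodic,
\[
|\psi|_0^2\le2k^2\hat\varphi^2+\frac1{4k^2}|\p_3\psi|_0^2,\qquad\text{where}\quad\frac{\rho_*}{4k^2}=\Big(\frac12+o(1)\Big)\s .
\]
So surface tension dominates $\int b\psi^2$ on every mode except the first, and $\mathcal X^2\le C\mathcal E+Ck^2\hat\varphi^2$. As $\mathcal X(0)\lesssim k^{1-m}$, Gr\"onwall's inequality gives $\eta(t)\lesssim k^{-m}+\sup_{[0,t]}|\hat\varphi|$. By \eqref{Y} we may replace $\hat\varphi$ by $Y$ here. Thus \eqref{ode} becomes
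\[
\ddot y=\tfrac12y+o(1)\Big(1+\sup_{[0,s]}|y|\Big),\qquad0\le s\le(2m+1)\log k .
\]
On $[0,1]$, $y$ converges in $C^1$ to $\sqrt2\,c_*\sinh(s/\sqrt2)$. For large $k$ and $s\ge1$, it follows that $\ddot y\ge y/4$ as long as $\dot y>0$. Hence $\dot y$ stays positive, and $y(s)\ge\frac12c_*\cosh((s-1)/2)$. At $s=(2m+1)\log k$ this gives $y\gtrsim k^{m+1/2}$. But $|y|=k^m|Y|\lesssim k^m$, a contradiction.\qed

{\footnotesize
\begin{thebibliography}{99}
\bibitem{Al} S. Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels. \emph{Comm. Partial Differential Equations} 14 (1989), 173--230.
\bibitem{Chandra} S. Chandrasekhar, \emph{Hydrodynamic and Hydromagnetic Stability}. Clarendon Press, Oxford, 1961.
\bibitem{Chen} S. Chen, Initial boundary value problems for quasilinear symmetric hyperbolic systems with characteristic boundary. \emph{Front. Math. China} 2 (2007), 87--102.
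\bibitem{LZ} H. Lindblad, J. Zhang, Anisotropic regularity of the free-boundary problem in compressible ideal magnetohydrodynamics. \emph{Arch. Ration. Mech. Anal.} 247 (2023); arXiv:2106.12173.
\bibitem{LX} S. Liu, Z. Xin, On the free boundary problems for the ideal incompressible MHD equations. arXiv:2311.06581.
\bibitem{Olver} F. W. J. Olver, \emph{Asymptotics and Special Functions}. Academic Press, New York, 1974.
\bibitem{Rauch} J. Rauch, Symmetric positive systems with boundary characteristic of constant multiplicity. \emph{Trans. Amer. Math. Soc.} 291 (1985), 167--187.
\bibitem{RM} J. Rauch, F. Massey, Differentiability of solutions to hyperbolic initial-boundary value problems. \emph{Trans. Amer. Math. Soc.} 189 (1974), 303--318.
\bibitem{Secchi} P. Secchi, The initial-boundary value problem for linear symmetric hyperbolic systems with characteristic boundary of constant multiplicity. \emph{Differential Integral Equations} 9 (1996), 671--700.
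\bibitem{ST} P. Secchi, Y. Trakhinin, Well-posedness of the plasma--vacuum interface problem. \emph{Nonlinearity} 27 (2014), 105--169.
\bibitem{SWZ} Y. Sun, W. Wang, Z. Zhang, Well-posedness of the plasma--vacuum interface problem for ideal incompressible MHD. \emph{Arch. Ration. Mech. Anal.} 234 (2019), 81--113.
\bibitem{T16} Y. Trakhinin, On well-posedness of the plasma--vacuum interface problem: the case of non-elliptic interface symbol. \emph{Commun. Pure Appl. Anal.} 15 (2016), 1371--1399.
\bibitem{TW1} Y. Trakhinin, T. Wang, Well-posedness of free boundary problem in non-relativistic and relativistic ideal compressible magnetohydrodynamics. \emph{Arch. Ration. Mech. Anal.} 239 (2021), 1131--1176.
\bibitem{TW2} Y. Trakhinin, T. Wang, Well-posedness for the free-boundary ideal compressible magnetohydrodynamic equations with surface tension. \emph{Math. Ann.} 383 (2022), 761--808.
\bibitem{TW} Y. Trakhinin, T. Wang, Well-posedness for moving interfaces with surface tension in ideal compressible MHD. \emph{SIAM J. Math. Anal.} 54 (2022), no.~6; arXiv:2205.00422.
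\bibitem{Z1} J. Zhang, Well-posedness and incompressible limit of current-vortex sheets with surface tension in compressible ideal MHD. arXiv:2312.11254.
\bibitem{Z2} J. Zhang, On the incompressible limit of current-vortex sheets with or without surface tension. arXiv:2405.00421.
\end{thebibliography}
}

\end{document}
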